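\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cN}{\mathcal N}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\tR}{\widetilde R}
\newcommand{\tH}{\widetilde H}
\newcommand{\tV}{\widetilde V}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Uniform Sobolev estimates without spectral assumptions]
{Uniform Sobolev estimates in $\R^n$ for singular potentials without spectral assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

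\begin{abstract}
Let $V\in L^{n/2}(\R^n)$ be real-valued, $n\ge3$. We determine, up to constants, the $L^p\to L^q$ norm of $(-\Delta+V-\zeta)^{-1}$ at every point of the resolvent set, allowing an eigenvalue or a resonance at zero. We then show that the Kenig--Ruiz--Sogge, Stein--Tomas and endpoint Strichartz estimates hold on the whole continuous subspace if and only if the zero energy solutions lie in explicit Lorentz spaces. In particular, the uniform Sobolev estimates hold there for every $V$ exactly when $n\ge7$, and the restriction estimate at the Stein--Tomas exponent exactly when $n\ge 6$.
\end{abstract}

\maketitle

\section{Introduction and main results}

The aim of this paper is to determine what becomes of the uniform Sobolev inequalities of Kenig, Ruiz and Sogge \cite{KRS}, and of the Stein--Tomas restriction theorem \cite{T}, for Schr\"odinger operators
\begin{equation}\label{HV}
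H_V=-\Delta+V(x),\qquad V\in L^{n/2}(\R^n)\ \text{real-valued},\quad n\ge3,
\end{equation}
when nothing is assumed about their spectrum.

We define $H_V$ by its quadratic form on $H^1$. Its essential spectrum is $[0,\infty)$, its set $\Sigma_-$ of negative eigenvalues is finite, and it has no positive eigenvalues \cite{IJ}. We write $P_c$ for the spectral projection onto $(0,\infty)$ and put $\sigma(q)=n(\frac12-\frac1q)$. The relevant exponents are
\begin{equation}\label{pq}
\min(q,p')>\tfrac{2n}{n-1},\qquad \tfrac2{n+1}\le\tfrac1p-\tfrac1q\le\tfrac2n,
\end{equation}
and we set $\gamma=2-n(\frac1p-\frac1q)=2-\sigma(q)-\sigma(p')$. For such pairs
\begin{equation}\label{free}
\|(-\Delta-\zeta)^{-1}\|_{p\to q}\lesssim|\zeta|^{-\gamma/2},\qquad \zeta\in\C\setminus[0,\infty).
\end{equation}
The uniform case $\gamma=0$ is from \cite{KRS}, and the full range is due to Guti\'errez \cite{Gu}.

Huang and Sogge \cite{HS} proved the case $\gamma=0$ of \eqref{free} for $H_V$ when $\zeta$ stays away from a sufficiently large bounded interval, together with quasimode and restriction estimates at high frequencies. The strongest result that we know of is that of Mizutani \cite[Lemma 1.3 and Theorem 1.4]{M}: for every $\delta>0$,
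\begin{equation}\label{miz}
\|(H_V-\zeta)^{-1}\|_{p\to q}\le C_\delta|\zeta|^{-\gamma/2}
\quad\text{if }\zeta\notin[0,\infty)\text{ and }\dist(\zeta,\Sigma_-\cup\{0\})\ge\delta .
\end{equation}
He also showed that $\zeta$ may approach $0$ if zero is neither an eigenvalue nor a resonance, that is, if the space of \emph{zero modes}
\[
\cN=\{\psi\in\dot H^1(\R^n):\ (-\Delta+V)\psi=0\}
\]
is trivial. We shall dispense with this hypothesis.

The space $\cN$ has finite dimension and, by Lemma~\ref{fred} below,
\begin{equation}\label{Nint}
\cN\subset L^b(\R^n)\qquad\text{for all }\tfrac n{n-2}<b<\infty .
\end{equation}
If $\cN\ne\{0\}$, let
\[
m_V(\rho)=\min\Bigl\{\int_{|x|<\rho}|\psi|^2\,dx:\ \psi\in\cN,\ \|\nabla\psi\|_2=1\Bigr\},
\]
which is positive by unique continuation \cite{JeKe}, and let
\[
\Theta_V(\zeta)=\bigl(|\zeta|\,m_V(|\zeta|^{-1/2})\bigr)^{-1},\qquad 0<|\zeta|\le1 .
\]
Put $\Theta_V(\zeta)=0$ if $|\zeta|>1$ or $\cN=\{0\}$. Our first result gives the size of the resolvent everywhere.

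\begin{theorem}\label{thmA}
Let $V$ be as in \eqref{HV} and $(p,q)$ as in \eqref{pq}. Then for all $\zeta\notin\Spec H_V$,
\begin{equation}\label{exact}
\|(H_V-\zeta)^{-1}\|_{p\to q}\approx|\zeta|^{-\gamma/2}+\sum_{E\in\Sigma_-}|\zeta-E|^{-1}+\Theta_V(\zeta).
\end{equation}
\end{theorem}

Here and below, the constants in $\lesssim$ and $\approx$ may depend on $n$, $V$ and the exponents, but not on $\zeta$, $\la$ or $\e$.

We always have $\Theta_V(\zeta)\lesssim|\zeta|^{-1}$, and this is the true size near $0$ exactly when zero is an eigenvalue. A resonance need not produce a power law. Indeed, for $\ell\in\R$ take a smooth function $\psi>0$ and define $V$ by
\begin{equation}\label{ex}
\psi(x)=|x|^{2-n}(\log|x|)^\ell\ \text{ for }|x|\ge3,\qquad V=\Delta\psi/\psi .
\end{equation}
Then $V=O(|x|^{-2}/\log|x|)$ at infinity, so $V\in L^{n/2}$, and $V\in C_0^\infty$ if $\ell=0$. The identity $\int|\nabla u|^2+V|u|^2=\int\psi^2|\nabla(u/\psi)|^2$ shows that $\cN=\C\psi$. For $n=3$ this gives $\Theta_V(\zeta)\approx|\zeta|^{-1/2}\bigl|\log|\zeta|\bigr|^{-2\ell}$ near $0$.

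To have any hope of uniform bounds one must project away the eigenfunctions. The next theorem says exactly when this is enough. We write $L^{a,s}$ for the Lorentz spaces.

\begin{theorem}\label{thmB}
Let $V$ be as in \eqref{HV} and $(p,q)$ as in \eqref{pq}. Then
\begin{equation}\label{sob}
\|(H_V-\zeta)^{-1}P_c\|_{p\to q}\lesssim|\zeta|^{-\gamma/2}\qquad\text{for all }\zeta\in\C\setminus[0,\infty)
\end{equation}
if and only if $\cN\subset L^{\min(p,q'),s}$, where
\[
s=\begin{cases}\infty&\text{if }\gamma>0,\\ \min(q,p')&\text{if $\gamma=0$ and $q\ne p'$},\\ 2&\text{if $\gamma=0$ and $q=p'$}.\end{cases}
\]
\end{theorem}

By Lemma~\ref{lorentz}, the condition in the last case says that $|x|\psi\in L^2$ for every zero mode.

For the restriction and quasimode estimates, let $\chi^V_{[\la,\la+\e]}$ be the spectral projection of $H_V$ onto $[\la^2,(\la+\e)^2]$.

\begin{theorem}\label{thmC}
Let $V$ be as in \eqref{HV} and $\frac{2(n+1)}{n-1}\le q<\infty$. The estimate
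\begin{equation}\label{rest}
\|\chi^V_{[\la,\la+\e]}\|_{2\to q}\lesssim\e^{1/2}\la^{\sigma(q)-1/2},\qquad0<\e<\la/2,
\end{equation}
holds for $\la\ge\la_0$, for every fixed $\la_0>0$. It holds uniformly for all $\la>0$ if and only if $\cN\subset L^{q',\infty}$.

Suppose also that $\sigma(q)\le2$, that is, $q\le\frac{2n}{n-4}$ if $n\ge5$. Then
\begin{equation}\label{qm}
\|u\|_q\lesssim\la^{\sigma(q)-3/2}\e^{-1/2}\|(H_V-\la^2+i\e\la)u\|_2
\end{equation}
holds for all $u\in\Dom H_V\cap\Ran P_c$ and all $0<\e<\la/2$ if and only if $\cN\subset L^{q',s}$, where $s=\infty$ if $\sigma(q)<2$ and $s=2$ if $\sigma(q)=2$.
\end{theorem}

The bound \eqref{rest} is equivalent to the restriction estimate $\|E'(\la^2)\|_{q'\to q}\lesssim\la^{2\sigma(q)-2}$ for the density $E'$ of the spectral measure. It leads to the following result.

\begin{theorem}\label{thmD}
Let $V$ be as in \eqref{HV}. Then
\begin{equation}\label{str}
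\|e^{-itH_V}P_cf\|_{L^2_tL^{2n/(n-2)}_x(\R\times\R^n)}\lesssim\|f\|_2
\end{equation}
if and only if $\cN\subset L^{\frac{2n}{n+2},\infty}$.
\end{theorem}

By interpolation, \eqref{str} gives the global Strichartz estimates for all admissible pairs.

We can now say which estimates need no hypothesis at all. By \eqref{Nint}, the inclusion $\cN\subset L^{a,s}$ is automatic if $\frac n{n-2}<a<2$, that is, if $2<a'<\frac n2$. If $a\le\frac n{n-2}$, it fails for the example \eqref{ex} with $\ell=1$, and also with $\ell=0$ when $s<\infty$. This proves the following.

\begin{corollary}\label{cor}
The estimate \eqref{sob} holds for every $V$ as in \eqref{HV} if and only if $\max(q,p')<n/2$, and \eqref{rest} holds for every such $V$ and all $\la>0$ if and only if $q<n/2$. In particular:
\begin{enumerate}
\item If $n\ge7$, then \eqref{sob} holds for all $V$ and all pairs \eqref{pq}. If $n\le6$, there is a $V\in C_0^\infty$ for which it fails for every pair with $\gamma=0$.
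\item For $q=\frac{2(n+1)}{n-1}$, \eqref{rest} holds for all $V$ and $\la$ if and only if $n\ge6$.
\item \eqref{str} holds for all $V$ if and only if $n\ge7$.
\end{enumerate}
\end{corollary}

Zero modes have been studied extensively for potentials with stronger decay. The resolvent then has asymptotic expansions in weighted $L^2$ spaces; see Jensen and Kato \cite{JK} and Jensen and Nenciu \cite{JN}. The threshold $n/2$ in Corollary~\ref{cor} is familiar from the $L^p$ theory of wave operators of Yajima \cite{Y} and Goldberg and Green \cite{GG}, whose endpoints were recently settled by Cheng, Miao and Yao \cite{CMY} when $V=O(|x|^{-n-4-\e})$. When the wave operators are bounded they transfer the free estimates to $H_VP_c$, so some of our positive results are known for such $V$. As \eqref{ex} shows, the classical expansions do not persist in $L^{n/2}$.

For critical potentials, Grasselli \cite{Gr} described the decay of zero modes when $V\in L^{n/2,1}$, and showed that $\cN\subset L^2$ when $V\in L^{n/2}$ and $n\ge5$. The closest precedent for our sufficient conditions is due to Goldberg \cite{Go}. He proved \eqref{str} for $V\in L^{n/2}$ when there is no resonance and the eigenfunctions satisfy conditions which include membership in $L^{2n/(n+2)}+\langle x\rangle^{-1}L^2$, and he observed that they are automatic for $n\ge7$ if $V=O(|x|^{-2-\e})$. Theorem~\ref{thmD} replaces these conditions by a weaker one which is also necessary.

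We use \eqref{miz} away from zero. Near zero we reduce matters to a finite matrix, as in the classical Feshbach--Grushin method (cf.\ \cite{JN}). Instead of expanding this matrix, we compute it on zero modes cut off at the scale $|\zeta|^{-1/2}$ and bound it from below by a rescaling and compactness argument. The necessity of our conditions comes from energy estimates and from finite propagation speed, used as in Cheeger, Gromov and Taylor \cite{CGT}.

\section{Uniform Sobolev inequalities near zero energy}

This section is devoted to Theorem~\ref{thmA}. We write $2^*=\frac{2n}{n-2}$, $2_*=\frac{2n}{n+2}$, $\frac1{p(b)}=\frac1b+\frac2n$ and $B_\rho=\{|x|<\rho\}$. The pairing $\langle f,g\rangle=\int fg$ is \emph{bilinear}, and $R_0(\zeta)$, $R_V(\zeta)$ are the resolvents of $-\Delta$ and $H_V$.

Call $(b,\zeta)$ \emph{allowed} if either $\frac{2n}{n-1}<b<\frac{2n}{n-3}$ and $\zeta\notin(0,\infty)$, or $\frac n{n-2}<b<\infty$ and $\zeta\le0$. By \eqref{free}, the Hardy--Littlewood--Sobolev inequality and real interpolation,
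\begin{equation}\label{lor}
\|R_0(\zeta)f\|_{b,s}\lesssim\|f\|_{p(b),s},\qquad (b,\zeta)\text{ allowed},\quad1\le s\le\infty .
\end{equation}
We shall also need the elliptic bound
\begin{equation}\label{ell}
\|R_0(-\la^2)\|_{a\to b}\lesssim\la^{n(\frac1a-\frac1b)-2},\qquad1<a\le b<\infty,\quad\tfrac1a-\tfrac1b\le\tfrac2n .
\end{equation}
For allowed $(b,\zeta)$, the H\"older and Sobolev inequalities in Lorentz spaces give
\begin{equation}\label{hol}
\|R_0(\zeta)Wu\|_b\lesssim\|W\|_{\frac n2,\infty}\|u\|_b,\qquad\int|W||u|^2\lesssim\|W\|_{\frac n2,\infty}\|\nabla u\|_2^2 .
\end{equation}

\begin{lemma}\label{fred}
Let $W=V+\sum_j\phi_j\langle\phi_j,\cdot\,\rangle$, where the sum is finite or empty and $\phi_j\in C_0^\infty$. Let $\frac n{n-2}<b<\infty$. Then $R_0(0)W$ is compact on $L^b$, and $R_0(\zeta)W\to R_0(0)W$ in norm on $L^b$ as $\zeta\to0$ with $(b,\zeta)$ allowed. The kernel of $I+R_0(0)W$ in $L^b$ is $\{u\in\dot H^1:(-\Delta+W)u=0\}$.
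\end{lemma}

\begin{proof}
For the first two claims we may assume by \eqref{hol} that $V\in C_0^\infty$. Then $W$ maps $L^b$ boundedly to functions in $L^1\cap L^b$ with a fixed compact support. The convolution kernel $G_\zeta$ of $R_0(\zeta)$ is $O(|x|^{2-n}+|x|^{-(n-1)/2})$ for $|\zeta|\le1$, and $0\le G_\zeta\le G_0$ for $\zeta\le0$. By dominated convergence $G_\zeta\to G_0$ in $L^1+L^b$, and Young's inequality gives the convergence. Approximating $G_0$ in $L^1+L^b$ by test functions gives the compactness.

For $b=2^*$ the last claim holds because a harmonic function in $L^{2^*}$ vanishes. In general, $I+R_0(0)W$ has index zero on each of $L^b$, $L^{2^*}$ and $X=L^b\cap L^{2^*}$. Its kernel in $X$ is contained in the other two kernels. Since $X$ is dense in both spaces, its cokernel in $X$ has at least the dimension of the other two cokernels. Hence the three kernels coincide.
\end{proof}

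This proves \eqref{Nint} and that $d=\dim\cN<\infty$. Fix a real basis $\psi_1,\dots,\psi_d$ of $\cN$ whose first $d_0$ elements form an orthonormal basis of $\cN\cap L^2=\ker H_V$. Solutions belonging to different eigenvalues are linearly independent, so we can choose real $\phi_1,\dots,\phi_d\in C_0^\infty$ with
\begin{equation}\label{phi}
\langle\phi_i,\psi_j\rangle=\delta_{ij},\qquad\phi_i\perp\text{all eigenfunctions with negative eigenvalue}.
\end{equation}
We regard $\Psi=(\psi_1,\dots,\psi_d)$ and $\Phi=(\phi_1,\dots,\phi_d)$ as rows. Thus $\Psi c=\sum c_j\psi_j$ for $c\in\C^d$, $\Phi^tu$ is the column $(\langle\phi_j,u\rangle)_j$, and $\Phi^t\Psi=I$. If $d=0$, all terms containing these rows are absent. Let
\[
\tV=V+\Phi\Phi^t,\qquad\tH=-\Delta+\tV,\qquad\tR(\zeta)=(\tH-\zeta)^{-1}.
\]
Note that $(-\Delta+\tV)\Psi=\Phi$, and that $\tR(\zeta)$ is symmetric for our pairing. From now on, ``small'' means smaller than a constant depending on $V$ and on the finitely many exponents in use.

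\begin{lemma}\label{reg}
For small $\zeta\notin[0,\infty)$, the resolvent $\tR(\zeta)$ exists and satisfies \eqref{free}, \eqref{lor} and, if $b>\frac n{n-2}$, \eqref{ell}. Moreover,
\begin{equation}\label{zero}
\|u\|_b\lesssim\|(-\Delta+\tV)u\|_{p(b)},\qquad u\in\dot H^1,\quad\tfrac n{n-2}<b<\infty .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $u\in\dot H^1$ and $(-\Delta+\tV)u=0$. Pairing with $\Psi$ gives $\Phi^tu=0$. Hence $u\in\cN$, and so $u=0$. By Lemma~\ref{fred}, $I+R_0(\zeta)\tV$ therefore has a uniformly bounded inverse on $L^b$, $L^{2^*}$ and their intersection when $(b,\zeta)$ is allowed and $\zeta$ is small. In particular $\tH$ has no small negative eigenvalue, and
\begin{equation}\label{second}
\tR(\zeta)=(I+R_0(\zeta)\tV)^{-1}R_0(\zeta).
\end{equation}
The bounds follow, the Lorentz ones by interpolation. For \eqref{zero}, put $f=(-\Delta+\tV)u$. The function $(I+R_0(0)\tV)u-R_0(0)f$ is harmonic and lies in $L^{2^*}+L^b$, so it vanishes, and we apply the inverse at $\zeta=0$.
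\end{proof}

The resolvent of $H_V$ is governed by the $d\times d$ matrix
\[
M=M(\zeta)=I-\Phi^t\tR(\zeta)\Phi .
\]
The main step in the proof of Theorem~\ref{thmA} is the following.

\begin{proposition}\label{key}
Let $\zeta\notin[0,\infty)$ be small, $\la=|\zeta|^{1/2}$, and put $[c]=\|\Psi c\|_{L^2(B_{1/\la})}$. Then for $c,e\in\C^d$,
\begin{equation}\label{Mb}
|e^tMc|\lesssim\la^2[c]\,[e],\qquad|\bar c^{\,t}Mc|\gtrsim\la^2[c]^2 .
\end{equation}
\end{proposition}

We defer the proof to the end of the section and first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{thmA}]
Let $\la=|\zeta|^{1/2}$ and $u(x)=\eta(\la(x-x_0))$, where $0\ne\eta\in C_0^\infty$. Since $p<n/2$, we have $\|Vu\|_p\to0$ as $|x_0|\to\infty$. Comparing $\|u\|_q\approx\la^{-n/q}$ with $\|(H_V-\zeta)u\|_p\lesssim\la^{2-n/p}+o(1)$, we get
\begin{equation}\label{low}
\|R_V(\zeta)\|_{p\to q}\gtrsim\la^{-\gamma},\qquad\zeta\notin\Spec H_V .
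\end{equation}
Next let $P_E$ be the eigenprojection for $E\in\Sigma_-$. By \eqref{miz} on a small circle about $E$, Cauchy's formula and the maximum principle,
\begin{equation}\label{neg}
\|P_E\|_{p\to q}<\infty,\qquad\|R_V(\zeta)-(E-\zeta)^{-1}P_E\|_{p\to q}\lesssim1\quad\text{near }E .
\end{equation}
Together, \eqref{miz}, \eqref{low} and \eqref{neg} prove \eqref{exact} outside any neighborhood of $0$. If $d=0$, Lemma~\ref{reg} finishes the proof. So let $d>0$ and let $\zeta$ be small. We claim that
\begin{equation}\label{Minv}
|M^{-1}|\approx\Theta_V(\zeta)\lesssim|\zeta|^{-1}.
\end{equation}
Let $e$ minimize $[\,\cdot\,]$ among unit vectors, so that $[e]^2\approx m_V(1/\la)$. The second bound in \eqref{Mb} gives $|M^{-1}|\lesssim\la^{-2}[e]^{-2}$. For $c=M^{-1}\bar e$, the two bounds give $1\lesssim\la^2[c][e]$ and $\la^2[c]^2\lesssim|c|$. Hence $|c|\gtrsim\la^{-2}[e]^{-2}$, which proves the claim.

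Since $H_V=\tH-\Phi\Phi^t$, we have
\begin{equation}\label{wood}
R_V=\tR+\tR\Phi\,M^{-1}(\tR\Phi)^t,\qquad R_V\Phi=\tR\Phi\,M^{-1},\qquad\Phi^tR_V\Phi=M^{-1}-I .
\end{equation}
By Lemma~\ref{reg}, $\tR\Phi$ is uniformly bounded in $L^q\cap L^{p'}$. The first identity thus gives the upper bound in \eqref{exact}. The third identity and \eqref{low} give the lower bound.
\end{proof}

To prove Proposition~\ref{key} we shall cut off the zero modes. By \eqref{hol}, we can fix $\rho_0\ge1$ so that $\Phi$ is supported in $B_{\rho_0}$ and $\int|V||u|^2\le\frac12\|\nabla u\|_2^2$ whenever $u\in\dot H^1$ vanishes on $B_{\rho_0}$. Let $\psi\in\cN$, and let $\eta$ be real and smooth, vanishing on $B_{\rho_0}$, with compactly supported gradient. Testing the equation with $\eta^2\bar\psi$ gives
\[
\int|\nabla(\eta\psi)|^2+V|\eta\psi|^2=\int|\nabla\eta|^2|\psi|^2,
\]
and therefore
\begin{equation}\label{cacc}
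\|\nabla(\eta\psi)\|_2+\|\eta\nabla\psi\|_2\lesssim\|\psi\nabla\eta\|_2 .
\end{equation}

Fix $\beta\in C_0^\infty(B_1)$ with $0\le\beta\le1$ and $\beta=1$ near $\overline{B}_{1/2}$, and put $\beta_\rho=\beta(\cdot/\rho)$. For $\rho=1/\la\ge2\rho_0$ let
\[
g=[\Delta,\beta_\rho]\Psi,\qquad F=\zeta\beta_\rho\Psi+g .
\]
These are supported in $B_\rho$, and \eqref{cacc} yields
\begin{equation}\label{gF}
\|gc\|_2\lesssim\la^2\|\Psi c\|_{L^2(\rho/2<|x|<\rho)},\qquad\|Fc\|_2\lesssim\la^2[c].
\end{equation}
We have $\tH(\beta_\rho\Psi)=\Phi-g$, and so $(\tH-\zeta)(\beta_\rho\Psi)=\Phi-F$. Using also $\Phi^t(\beta_\rho\Psi)=I$ and the symmetry of $\tR$, we obtain
\begin{equation}\label{ident}
\tR\Phi=\beta_\rho\Psi+\tR F,\qquad-M=(\beta_\rho\Psi)^tF+F^t\tR F .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{key}]
By \eqref{gF} and H\"older's inequality,
\begin{equation}\label{Fb}
\|Fc\|_{p(b)}\lesssim\la^{\sigma(b)}[c],\qquad\tfrac{2n}{n-1}<b<\tfrac{2n}{n-3}.
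\end{equation}
The first bound in \eqref{Mb} follows from \eqref{ident}, \eqref{gF}, the case $b=2^*$ of \eqref{Fb}, and Lemma~\ref{reg}.

For the second, we begin by replacing $\tR$ with $R_0$. Let $[c]=1$ and $w=R_0(\zeta)Fc$. By \eqref{lor} and \eqref{Fb}, $\|w\|_{2^*}\lesssim\la$ and $\|w\|_b\lesssim\la^{5/4}$, where $\sigma(b)=\frac54$. Split $V$ into a test function and a function of norm at most $\delta$. Then \eqref{second} and \eqref{hol} give
\[
\|(\tR-R_0)Fc\|_{2^*}\lesssim\|R_0\tV w\|_{2^*}\lesssim\delta\la+C_\delta\la^{5/4}.
\]
Consequently $\langle F\bar c,(\tR-R_0)Fc\rangle=o(\la^2)$, uniformly, as $\la\to0$.

Now suppose that the second bound fails. Then there are $\zeta_k\to0$ and $c_k$ with $[c_k]=1$ such that $\la_k^{-2}\bar c_k^{\,t}M(\zeta_k)c_k\to0$. Write $\zeta_k=\la_k^2\kappa_k^2$ with $|\kappa_k|=1$ and $\im\kappa_k>0$, and put
\[
v_k(x)=\la_k^{-n/2}(\Psi c_k)(x/\la_k),\qquad F_\kappa(v)=\kappa^2\beta v+[\Delta,\beta]v .
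\]
Then $\|v_k\|_{L^2(B_1)}=1$. After rescaling, \eqref{ident} shows that
\begin{equation}\label{Q}
Q_k:=\bigl\langle\beta\bar v_k+R_0(\kappa_k^2)F_{\kappa_k}(\bar v_k),\,F_{\kappa_k}(v_k)\bigr\rangle\to0 .
\end{equation}

By \eqref{cacc}, for each $0<\delta<1$ the sequence $(1-\beta_\delta)v_k$ is bounded in $\dot H^1$. Passing to a subsequence, we may assume that $\kappa_k\to\kappa$ and that $v_k\to v$ weakly in $L^2(B_1)$, weakly in $H^1_{loc}(\R^n\setminus0)$ and strongly in $L^2_{loc}(\R^n\setminus0)$. We may also assume that
\[
\|\beta v_k\|_2^2\to\|\beta v\|_2^2+\theta\qquad\text{for some }\theta\ge0 .
\]
If $v=0$, then $\theta=1$, since $\beta=1$ on $B_{1/2}$.

The rescaled potentials $\la_k^{-2}V(\cdot/\la_k)$ tend to zero in norm on $\{|x|>\delta\}$ for each $\delta>0$. So $v$ is harmonic in $\R^n\setminus0$, and it lies in $L^2(B_1)$ and in $L^{2^*}(|x|>1)$. Expand $v$ in spherical harmonics. The second condition leaves only the terms $|x|^{2-n-j}Y_j(x/|x|)$, and the first forces $n+2j<4$. Thus $v=0$ if $n\ge4$, and $v=AG_0=A/(4\pi|x|)$ with $A\in\C$ if $n=3$.

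The kernels of $R_0(\kappa_k^2)$ converge in $L^1_{loc}$ to a kernel $G$, so these operators converge in norm to a compact operator on $L^2(B_1)$. Also $F_{\kappa_k}(v_k)\to F_\kappa(v)$ weakly in $L^2(B_1)$, and likewise for $\bar v_k$. Therefore
\[
Q_k\to Q=\kappa^2\theta+\langle\beta\bar v+G*F_\kappa(\bar v),F_\kappa(v)\rangle .
\]
If $v=0$, then $Q=\kappa^2\ne0$. Otherwise $n=3$, $A\ne0$ and $G=e^{i\kappa|x|}/(4\pi|x|)$. In this case $(-\Delta-\kappa^2)(\beta v)=A\delta_0-F_\kappa(v)$, so $\beta v+G*F_\kappa(v)=AG$, and similarly for $\bar v$. It follows that
\[
\langle\beta\bar v+G*F_\kappa(\bar v),F_\kappa(v)\rangle=\bar A\,(G*F_\kappa(v))(0)=|A|^2\lim_{x\to0}(G-G_0)(x)=\frac{i\kappa|A|^2}{4\pi}.
\]
Hence $Q=\kappa(\theta\kappa+i|A|^2/4\pi)$, which is nonzero because $\theta\ge0$ and $\im\kappa\ge0$. In both cases we have contradicted \eqref{Q}.
\end{proof}

\section{Uniform Sobolev inequalities on the continuous subspace}

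Here we prove Theorem~\ref{thmB}. We measure the decay of the zero modes by
\[
\omega(\rho)=\|\Psi\|_{L^2(|x|>\rho)}\in[0,\infty].
\]
Let $\mu_j$ be the spectral measure of $P_c\phi_j$ for $H_V$, and let $\mu=\sum_j\mu_j$. We shall use two lemmas, which are proved at the end of the section.

\begin{lemma}\label{lorentz}
Let $1<a<2$ and $1\le s\le\infty$. Then $\cN\subset L^{a,s}$ if and only if $\bigl(2^{k\sigma(a')}\omega(2^k)\bigr)_{k\ge0}\in\ell^s$.
\end{lemma}

Since $\sigma(a')>0$, Young's inequality for sequences shows that $\omega(2^k)$ may be replaced in this condition by $\|\Psi\|_{L^2(2^k<|x|<2^{k+1})}$.

\begin{lemma}\label{fps}
Let $a>1$ and $\alpha=\sigma(a')>\frac12$. If $\mu((0,\la^2])\lesssim\la^{2\alpha}$ for small $\la$, then $\cN\subset L^{a,\infty}$. If $\int t^{-\alpha}d\mu(t)<\infty$, then $\cN\subset L^{a,2}$.
\end{lemma}

We also record that, by \eqref{gF} and H\"older's inequality on dyadic annuli, for $1\le a\le2$ and $\rho=1/\la$,
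\begin{equation}\label{S}
\la^2\|\beta_\rho\Psi\|_a+\|g\|_a\lesssim\la^2S_a(\rho),\qquad S_a(\rho)=1+\sum_{1\le2^k\le\rho}2^{k\sigma(a')}\omega(2^k).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thmB}]
By duality we may assume that $q\le p'$, so that $\min(p,q')=p$. Let $\alpha=\sigma(p')$. Then $\sigma(q)\le1-\gamma/2\le\alpha$. The projection $P_0$ onto $\ker H_V$ maps $L^p$ to $L^q$ by \eqref{Nint}, and
\[
R_V(\zeta)P_c=R_V(\zeta)+\zeta^{-1}P_0-\sum_{E\in\Sigma_-}(E-\zeta)^{-1}P_E .
\]
In view of \eqref{miz} and \eqref{neg}, \eqref{sob} is equivalent to the bound $\|R_V(\zeta)+\zeta^{-1}P_0\|_{p\to q}\lesssim\la^{-\gamma}$ for small $\la=|\zeta|^{1/2}$.

\smallskip
\emph{Sufficiency.} Let $\cN\subset L^{p,s}$. Then $\cN\subset L^2$, so $\Psi^t\Psi=I$, $P_0=\Psi\Psi^t$ and $\tH\Psi=\Phi$. Put $U=\tR\Psi$ and $B=\Psi^tU$. We have
\[
\tR\Phi=\Psi+\zeta U,\qquad M=-\zeta(I+\zeta B).
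\]
By \eqref{Minv}, the matrix $D=(I+\zeta B)^{-1}=-\zeta M^{-1}$ is uniformly bounded. Since $I-D=\zeta DB$, the first identity in \eqref{wood} becomes
\[
R_V+\zeta^{-1}P_0=\tR+\Psi DB\Psi^t-\Psi DU^t-UD(\tR\Phi)^t .
\]
So it is enough to show that
\begin{equation}\label{UB}
\|U\|_q+\|U\|_{p'}+|B|\lesssim\la^{-\gamma}.
\end{equation}

If $\gamma=0$ and $q=p'$, this holds because $\tR$ is uniformly bounded from $L^{2_*,2}$ to its dual $L^{2^*,2}\subset L^{2^*}$. If $\gamma=0$ and $q<p'$, then $p<2_*<q'<2$, so $\Psi$ lies in $L^{p,q}\cap L^{q'}\cap L^{2_*}$. Now \eqref{UB} follows from the uniform bounds $\tR:L^{p,q}\to L^q$, $L^{q'}\to L^{p'}$ and $L^{2_*}\to L^{2^*}$.

Let $\gamma>0$. By Lemma~\ref{lorentz}, $\omega(\rho)\lesssim\rho^{-\alpha}$. Since $\sigma(p(b)')=2-\sigma(b)$, we get from \eqref{S} that
\[
\|F\|_{p(b)}+\|g\|_{p(b)}\lesssim\la^{\sigma(b)+\alpha_1}\qquad\text{if }0<\alpha_1\le\alpha\text{ and }\sigma(b)+\alpha_1<2 .
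\]
We apply this with $(b,\alpha_1)=(q,\alpha)$, $(p',\sigma(q))$ and $(2^*,1-\gamma/2)$, which gives
\begin{equation}\label{Fg}
\|F\|_{p(b)}+\|g\|_{p(b)}\lesssim\la^{2-\gamma}\ \text{ for }b=q,p',\qquad\|F\|_{2_*}^2\lesssim\la^{4-\gamma}.
\end{equation}
By \eqref{ident}, $\zeta U=\tR F-(1-\beta_\rho)\Psi$, and we have $\tH((1-\beta_\rho)\Psi)=g$. Hence Lemma~\ref{reg} and \eqref{Fg} give the bounds for $U$. Also by \eqref{ident},
\[
\zeta^2B=-M-\zeta I=-\zeta\bigl((1-\beta_\rho^2)\Psi\bigr)^t\Psi+(\beta_\rho\Psi)^tg+F^t\tR F .
\]
The first two terms on the right are $O(\la^2\omega(\rho/2)^2)=O(\la^{4-\gamma})$, and so is the third by \eqref{Fg}. This proves \eqref{UB}.

\smallskip
\emph{Necessity.} Assume \eqref{sob}. Testing it on the $\phi_j$ gives
\[
\int(t+\la^2)^{-1}d\mu(t)\lesssim\la^{-\gamma}.
\]
Thus $\mu((0,\la^2])\lesssim\la^{2-\gamma}$. As $\gamma\le\frac12$, Lemma~\ref{fps} shows that $\cN\subset L^2$. If $\gamma=0$, then $\int t^{-1}d\mu<\infty$ and the lemma gives $\cN\subset L^{2_*,2}$. This settles the case $\gamma=0$, $q=p'$.

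For the other cases fix $j$, and let $\psi=\psi_j$ and $u=R_V(-\la^2)P_c\phi_j$. By \eqref{phi}, $(H_V+\la^2)u=\phi_j-\psi$, and by hypothesis $\|u\|_q\lesssim\la^{-\gamma}$. For $r\ge2\rho_0$, choose a cutoff $0\le\eta\le1$ at scale $r$ which is supported in $A_r=\{r/2<|x|<4r\}$ and equals $1$ for $r\le|x|\le2r$. Testing the equation with $\eta^4\psi$ and using \eqref{cacc}, we find that
\[
\|\eta^2\psi\|_2^2=\bigl\langle u,[\Delta,\eta^4]\psi-\la^2\eta^4\psi\bigr\rangle\lesssim(r^{-2}+\la^2)\|u\|_{L^2(A_r)}\|\eta^2\psi\|_2 .
\]
Therefore
\[
r^{2-\sigma(q)}\|\psi\|_{L^2(r<|x|<2r)}\lesssim\|u\|_{L^q(A_r)},\qquad2\rho_0\le r\le1/\la .
\]
Recall that $2-\sigma(q)=\alpha+\gamma$. If $\gamma>0$, we take $\la=1/r$. If $\gamma=0$, we sum the $q$th powers over dyadic $r\le1/\la$ and let $\la\to0$. By Lemma~\ref{lorentz}, we obtain $\cN\subset L^{p,\infty}$ and $\cN\subset L^{p,q}$, respectively.
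\end{proof}

It remains to prove the two lemmas.

\begin{proof}[Proof of Lemma~\ref{lorentz}]
Suppose that the sequence is in $\ell^s$. Then $\Psi\in L^2$. Splitting at $|x|=2^k$, we see that the $K$-functional for the couple $(L^1,L^2)$ satisfies $K(2^{kn/2},\psi_j)\lesssim S_1(2^k)$. By Young's inequality, $(2^{-kn/a'}S_1(2^k))_{k\ge0}\in\ell^s$. Hence $\psi_j\in(L^1,L^2)_{2/a',s}=L^{a,s}$.

For the converse, let $\psi\in\cN$ and let $\eta$, $A_r$ be as in the last proof. By Sobolev's inequality, \eqref{cacc} and H\"older's inequality,
\[
\|\eta^n\psi\|_{2^*}\lesssim r^{-1}\|\eta^{n-1}\psi\|_2\le r^{-1}\|\eta^n\psi\|_{2^*}^{\frac n{n+2}}\|\psi\|_{L^1(A_r)}^{\frac2{n+2}},
\]
where we used $n-1\ge\frac{n^2}{n+2}$. This gives $\|\psi\|_{L^2(r<|x|<2r)}\lesssim r^{-n/2}\|\psi\|_{L^1(A_r)}$. If $\psi^{**}(t)$ is the mean over $(0,t)$ of the decreasing rearrangement of $\psi$, we conclude that
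\[
r^{\sigma(a')}\|\psi\|_{L^2(r<|x|<2r)}\lesssim r^{n/a}\psi^{**}(r^n).
\]
For $r=2^k$ the right side is in $\ell^s$ when $\psi\in L^{a,s}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{fps}]
The operators $\cos(t\sqrt{H_V})$ enlarge supports by at most $|t|$. This is classical for $V\in C_0^\infty$. It follows in general by approximating $V$, since by \eqref{hol} the approximating operators are uniformly bounded below and converge in the resolvent sense.

Let $\vartheta$ be a real even Schwartz function with $\vartheta(0)=1$ and $\hat\vartheta$ supported in $[-\frac12,\frac12]$. By \eqref{phi}, $\phi_j$ has no component in the negative spectrum. So for $\rho\ge2\rho_0$,
\[
u_j=\frac1{2\pi}\int\hat\vartheta(t)\cos(\rho t\sqrt{H_V})\phi_j\,dt=P_0\phi_j+\vartheta(\rho\sqrt{H_V})P_c\phi_j,
\]
and $u_j$ is supported in $B_\rho$. The $L^2$ norm of the last term is at most
\[
h(\rho)=\Bigl(\int\vartheta(\rho\sqrt t)^2\,d\mu(t)\Bigr)^{1/2}.
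\]
The first hypothesis gives $h(\rho)\lesssim\rho^{-\alpha}$. The second gives $(2^{k\alpha}h(2^k))_{k\ge0}\in\ell^2$, because $\sum_k2^{2k\alpha}\vartheta(2^k\sqrt t)^2\lesssim t^{-\alpha}$, and hence also $h(\rho)\lesssim\rho^{-\alpha}$.

We first show that $d=d_0$. Otherwise take $j>d_0$, so that $P_0\phi_j=0$. The even function $t\mapsto\langle\cos(t\sqrt{H_V})\phi_j,\psi_j\rangle$ equals $1$ at $t=0$. Its second derivative vanishes: on a bounded time interval we may replace $\psi_j$ by $\beta_r\psi_j\in\Dom H_V$ with $r$ large, and $H_V(\beta_r\psi_j)=0$ on $B_{r/2}$. Thus $\langle u_j,\psi_j\rangle=1$. Choose $b$ with $\frac12<\sigma(b)<\alpha$. By \eqref{Nint},
\[
1\le h(\rho)\|\psi_j\|_{L^2(B_\rho)}\lesssim\rho^{\sigma(b)-\alpha},
\]
which is false for large $\rho$.

So $P_0\phi_j=\psi_j$ for all $j$. Since $u_j$ vanishes outside $B_\rho$, we get $\omega(\rho)\lesssim h(\rho)$, and Lemma~\ref{lorentz} completes the proof.
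\end{proof}

\section{Restriction, quasimode and Strichartz estimates}

In this section we prove Theorems~\ref{thmC} and~\ref{thmD}. Let $p_c=\frac{2(n+1)}{n-1}$. For $0<\e<\la/2$ put
\[
J=[\la^2,(\la+\e)^2],\qquad N_b=\|\one_J(H_V)\|_{2\to b},\qquad\widetilde N_b=\|\one_J(\tH)\|_{2\to b}.
\]

\begin{proposition}\label{proj}
Let $p_c\le b<\infty$. Then $N_b\lesssim\e^{1/2}\la^{\sigma(b)-1/2}$ for $\la\ge\la_0$, for any fixed $\la_0>0$. For small $\la$,
\begin{align}
N_b&\lesssim\e^{1/2}\la^{\sigma(b)-1/2}+\mu(J)^{1/2},\label{Nb}\\
\mu(J)^{1/2}&\lesssim\e^{1/2}\la^{\sigma(b)-1/2}S_{b'}(1/\la).\label{muJ}
\end{align}
\end{proposition}

As before, we first see how the theorems follow.

\begin{proof}[Proof of Theorem~\ref{thmC}]
Write $\sigma=\sigma(q)$, and note that $\sigma\ge\frac n{n+1}>\frac12$. The first assertion is part of Proposition~\ref{proj}. Suppose that $\cN\subset L^{q',\infty}$ and fix $b>q$. By Lemma~\ref{lorentz}, $S_{b'}(1/\la)\lesssim\la^{\sigma-\sigma(b)}$. So \eqref{muJ} gives $\mu(J)\lesssim\e\la^{2\sigma-1}$, and \eqref{Nb} with the exponent $q$ gives \eqref{rest} for small $\la$.

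By duality, \eqref{rest} for all $\la$ says that the spectral measure $\mu_f$ of $P_cf$ satisfies
\begin{equation}\label{dens}
d\mu_f(t)\lesssim t^{\sigma-1}\|f\|_{q'}^2\,dt,\qquad f\in L^2\cap L^{q'}.
\end{equation}
Taking $f=\phi_j$, we get $\mu((0,\la^2])\lesssim\la^{2\sigma}$. By Lemma~\ref{fps}, $\cN\subset L^{q',\infty}$.

We turn to \eqref{qm}. Applied to $u\in\Ran\one_J(H_V)$, it gives \eqref{rest}. By duality it is equivalent to
\begin{equation}\label{qmd}
\int_0^\infty\frac{d\mu_f(t)}{(t-\la^2)^2+\e^2\la^2}\lesssim\e^{-1}\la^{2\sigma-3}\|f\|_{q'}^2 .
\end{equation}
If $\sigma<2$, this follows from \eqref{dens}, and we are done.

Let $\sigma=2$. If \eqref{qmd} holds, we take $\e=\la/4$ and let $\la\to0$ to get
\begin{equation}\label{end}
\int t^{-2}d\mu_f(t)\lesssim\|f\|_{q'}^2 .
\end{equation}
Lemma~\ref{fps} then shows that $\cN\subset L^{q',2}$. Conversely, let $\cN\subset L^{q',2}$. The part $t\le4\la^2$ of \eqref{qmd} is controlled by \eqref{dens}, so it suffices to prove \eqref{end}. By \eqref{muJ} with $b>q$,
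\[
\int_{[\la^2,4\la^2]}t^{-2}d\mu\lesssim\bigl(\la^{\sigma(b)-2}S_{b'}(1/\la)\bigr)^2 .
\]
By Lemma~\ref{lorentz} and Young's inequality, this is summable over small dyadic $\la$. Thus $\int t^{-2}d\mu<\infty$, which implies $|\Phi^tu|\lesssim\|H_Vu\|_2$ for $u\in\Dom H_V\cap\Ran P_c$. Since $p(q)=2$, \eqref{zero} gives
\[
\|u\|_q\lesssim\|\tH u\|_2\lesssim\|H_Vu\|_2+|\Phi^tu|\lesssim\|H_Vu\|_2
\]
for such $u$. This is the dual form of \eqref{end}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmD}]
The sufficiency follows from Theorem~\ref{thmC} by the argument of Rodnianski and Schlag \cite{RoS}. If $\cN\subset L^{2_*,\infty}$, then \eqref{dens} with $q=2^*$ gives $\|\one_I(H_V)P_c\|_{2\to2^*}^2\lesssim|I|$ for every interval $I$. Kato's criterion \cite[Theorem XIII.25]{RS} states that for bounded operators $A$,
\[
\int_\R\|Ae^{-itH_V}f\|_2^2\,dt\le2\pi\|f\|_2^2\,\sup_I|I|^{-1}\|A\one_I(H_V)\|_{2\to2}^2 .
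\]
We take $A=\min(|V|^{1/2},N)P_c$ and let $N\to\infty$. Since $|V|^{1/2}\in L^n$, we find that $u=e^{-itH_V}P_cf$ satisfies
\[
\|Vu\|_{L^2_tL^{2_*}_x}\lesssim\||V|^{1/2}u\|_{L^2_{t,x}}\lesssim\|f\|_2 .
\]
For $f\in H^1$ we have $u(t)=e^{it\Delta}P_cf-i\int_0^te^{i(t-\tau)\Delta}Vu(\tau)\,d\tau$. So \eqref{str} follows by density from the endpoint estimates of Keel and Tao \cite{KT}, which bound the $L^2_tL^{2^*}_x$ norms of the two terms by multiples of $\|f\|_2$ and $\|Vu\|_{L^2_tL^{2_*}_x}$.

Conversely, assume \eqref{str} and take $f=\one_{(0,\la^2]}(H_V)\phi_j$. Then $\|f\|_2^2=\mu_j((0,\la^2])$, and $|\langle e^{-itH_V}f,\phi_j\rangle|\ge\frac12\|f\|_2^2$ for $|t|\le\la^{-2}$. Hence $\la^{-1}\|f\|_2^2\lesssim\|f\|_2$. This means that $\mu((0,\la^2])\lesssim\la^2$, and Lemma~\ref{fps} gives $\cN\subset L^{2_*,\infty}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{proj}]
Let $\zeta=\la^2+i\e\la$. For a self-adjoint operator $H$ we have
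\[
\e\la\|(H-\bar\zeta)^{-1}f\|_2^2=|\im\langle(H-\zeta)^{-1}f,\bar f\rangle| .
\]
We combine this with \eqref{miz} and Lemma~\ref{reg} for the pair $(p_c',p_c)$. By duality,
\begin{equation}\label{TT}
\|(H-\zeta)^{-1}\|_{2\to p_c}\lesssim\e^{-1/2}\la^{\sigma(p_c)-3/2}
\end{equation}
if $H=H_V$ and $\la\ge\la_0$, or if $H=\tH$ and $\la$ is small. Since $H-\zeta$ has norm $O(\e\la)$ on $\Ran\one_J(H)$, in both cases
\begin{equation}\label{base}
\|\one_J(H)\|_{2\to b}\lesssim\e^{1/2}\la^{\sigma(b)-1/2}
\end{equation}
holds for $b=p_c$.

To raise the exponent, let $p_c\le a<b$ with $\frac1a-\frac1b\le\frac2n$, and write
\[
\one_J(H)=(H+\tau^2)^{-1}\,\one_J(H)\,(H+\tau^2)\one_J(H).
\]
If $H=\tH$, take $\tau=\la$. If $H=H_V$, take $\tau=C\la$, with $C$ so large that $R_0(-\tau^2)V$ has norm at most $\frac12$ on $L^b$ and on $L^{2^*}$. This is possible by \eqref{ell} and \eqref{hol}, after splitting $V$ into a bounded and a small part. In both cases $(H+\tau^2)^{-1}$ satisfies \eqref{ell}, so
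\[
\|\one_J(H)\|_{2\to b}\lesssim\la^{\sigma(b)-\sigma(a)}\|\one_J(H)\|_{2\to a}.
\]
Finitely many such steps give \eqref{base} for every $p_c\le b<\infty$. This proves the first assertion, as well as $\widetilde N_b\lesssim\e^{1/2}\la^{\sigma(b)-1/2}$ for small $\la$.

Now let $\la$ be small and let $u\in\Ran\one_J(H_V)$ with $\|u\|_2=1$. Then $|\Phi^tu|\le\mu(J)^{1/2}$ and
\[
u=\tR(z)(H_V-z)u+\tR(z)\Phi\,\Phi^tu .
\]
Taking $z=\zeta$ and using \eqref{TT} and Lemma~\ref{reg}, we get \eqref{Nb} for $b=p_c$. Taking $z=-\la^2$, we get $N_b\lesssim\la^{\sigma(b)-\sigma(a)}N_a+\mu(J)^{1/2}$ for $a,b$ as above. Iterating proves \eqref{Nb}.

Finally, let $\tilde\mu$ be the sum of the spectral measures of the $\phi_j$ for $\tH$. Since $\Phi=\tH(\beta_\rho\Psi)+g$, we get from \eqref{S} that
\begin{equation}\label{tmu}
\tilde\mu(J)^{1/2}\lesssim\widetilde N_b\bigl(\la^2\|\beta_\rho\Psi\|_{b'}+\|g\|_{b'}\bigr)\lesssim\e^{1/2}\la^{\sigma(b)+3/2}S_{b'}(1/\la).
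\end{equation}
For small $t,\delta>0$, the second identity in \eqref{wood} and \eqref{Minv} give
\[
\|R_V(t+i\delta)\Phi\|_2\lesssim t^{-1}\|\tR(t+i\delta)\Phi\|_2,
\]
and hence
\[
\int\frac{\delta\,d\mu(\tau)}{(\tau-t)^2+\delta^2}\lesssim t^{-2}\int\frac{\delta\,d\tilde\mu(\tau)}{(\tau-t)^2+\delta^2}.
\]
As $\delta\to0$ these Poisson integrals converge weakly to $\pi\mu$ and $\pi\tilde\mu$. Thus $d\mu\lesssim t^{-2}d\tilde\mu$ for small $t>0$, and \eqref{muJ} follows from \eqref{tmu}.
\end{proof}

\noindent\textbf{Remark.}
Mizutani's results are stated for the larger class $L^{n/2,\infty}_0$, the closure of $C_0^\infty$ in weak $L^{n/2}$. In that class he obtains \eqref{miz} only away from possible positive eigenvalues and resonances, and we have not tried to exclude these. Our arguments at low energy in Theorems~\ref{thmA}--\ref{thmC} use the size of $V$ only through its weak norm, as in \eqref{hol}, and approximation by test functions. They therefore apply to that class as well.

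\end{document}
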